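\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Right tail of the free-energy distribution for a short directed polymer in a finite-range random potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a string of length $L$ and elasticity $c$ in a $1+1$-dimensional Gaussian random potential with a smooth correlator of range $\xi$, for $L$ small compared with the Larkin length. The harmonic approximation to the correlator is known to give a free-energy distribution with a negative right tail. We determine the true tail without expanding the correlator. At zero temperature the harmonic result holds with exponential accuracy up to the sharp threshold $F_*=\pi^2c\xi^2/4L$. Around $F_*$ the density follows an explicit positive crossover function, which depends on the correlator through a single number. Above $F_*$ the dominant samples have two competing ground states, and the large-deviation function has a second-order transition. We obtain this branch by quadratures and compute its prefactor. For a cosine correlator it extends over the whole remaining tail, whereas for a Gaussian correlator the number of competing states grows without bound. The large-deviation function is the same at every fixed temperature.
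\end{abstract}

\maketitle

\section{Introduction}

The directed polymer in a random potential is a basic model for pinned vortices and domain walls. In $1+1$ dimensions its energy is
\begin{equation}\label{model}
\int_0^L dx\,\Big\{\frac c2(\partial_x\phi)^2+V(\phi(x),x)\Big\},\qquad
\E\,V(\phi,x)V(\phi',x')=\delta(x-x')\,U(\phi-\phi'),
\end{equation}
where $V$ is centered and Gaussian and $\E$ is the disorder average. We fix $\phi(0)=0$ and leave the other end free. The numbers $U_0=U(0)$ and $u=-U''(0)>0$ define the correlation range $\xi=(U_0/u)^{1/2}$ and the Larkin length $L_c=(c^2\xi^2/u)^{1/3}$.

The distribution of the free energy $F$ is known exactly for Larkin's random force model~\cite{Larkin,GB,DGGB}. To describe a finite-range potential at $L\ll L_c$, Dotsenko, Geshkenbein, Gorokhov, and Blatter~\cite{DGGB} replaced $U$ by $U_0-u\phi^2/2$ in the replica Hamiltonian. At temperature $T=0$ they found
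\begin{equation}\label{harm}
\E\,e^{-sF/F_f}\approx\sqrt{\cosh\sqrt s}\;e^{s^2L_c^3/2L^3},\qquad F_f=uL^2/c .
\end{equation}
The inverse Laplace transform of this expression is negative in the right tail, which they traced to the non-positive spectrum of the parabolic correlator. The true tail was left open.

Some information comes from the optimal fluctuation method. Kolokolov and Korshunov~\cite{KK} showed that the far-left tail is Gaussian for $\xi>0$, and that the Gaussian action is a lower bound on both sides. They also found a far-right tail with $-\ln{\cal P}\propto F^{5/2}$, which has been proved for $\delta$-correlated disorder in the weak-noise limit~\cite{LT}. Transitions in large-deviation functions are known for the Kardar-Parisi-Zhang (KPZ) equation with white noise and a random initial condition~\cite{JKM}. They are also known for elastic manifolds with infinitely many transverse components, where Fyodorov, Lacroix-A-Chez-Toine, and Le Doussal~\cite{FLL} found replica-symmetry breaking. To our knowledge, it has not been determined where and how the right tail of the model (\ref{model}) leaves the harmonic form.

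In this paper we answer that question. Define
\begin{equation}
\eps=\Big(\frac L{L_c}\Big)^{3/2},\qquad G=\frac{FL}{c\xi^2},\qquad R(q)=\frac{U(\xi q)}{U_0},\qquad \rho=R''''(0),\qquad \lambda=\frac{\pi^2}4 .
\end{equation}
We assume that $R$ is smooth and has a nonnegative spectrum, so that $\rho\ge1$. Let $p(y)$ be the density of $G$ at $T=0$, and let $p_0(y)=(2\pi\eps^2)^{-1/2}e^{-y^2/2\eps^2}$. We show that, as $\eps\to0$,
\begin{align}
p(y)&\simeq p_0(y)\sqrt{\cos\sqrt y}, && y<\lambda,\label{res1}\\
p(y)&\simeq p_0(y)\,\sqrt\eps\;\Phi(z), && y=\lambda+\eps z,\label{res2}\\
\Prob(G\ge y)&\simeq \eps^2A(y)\,e^{-I(y)/\eps^2}, && \lambda<y<y_* .\label{res3}
\end{align}
The sign $\simeq$ means that the ratio tends to one, here at fixed $y$ or $z$. The functions $\Phi$, $I$, and $A$ are given in Eqs.~(\ref{Phi}), (\ref{param}), and (\ref{A}). The limit $y_*$ exceeds $\lambda$ for every correlator and is infinite for $R=\cos q$. Equation (\ref{res1}) is the harmonic prediction, now with its precise range of validity. Equations (\ref{res2}) and (\ref{res3}) replace the negative tail and are our main results. The exponent $I(y)$ is characterized for all $y>0$ and at every fixed temperature.

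The mechanism is buckling. The cheapest way to raise the energy of a straight string by $y$ is to place it on a ridge of profile $yR(q)$. At $y=\lambda$ the string slips off the ridge, and from then on the disorder has to block the escape routes on both sides.

We adapt two ideas from the theory of Gaussian extremes. The first is the Kac-Rice formula for a global extremum and its approximation by a signed count~\cite{AW,TTA}; Kac-Rice counting was applied to directed polymers in Ref.~\onlinecite{FLRT}. The second is the description of high minima by an optimal probability measure~\cite{AMS}, for which Chakrabarty and Samorodnitsky~\cite{CS} obtained prefactors in the case of smooth processes on an interval. Section~\ref{sec:M} develops both tools for the polymer. Section~\ref{sec:T} treats the approach to the threshold, Sec.~\ref{sec:B} the regime beyond it, and Sec.~\ref{sec:S} concludes. Technical estimates are collected in the appendices.

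\section{Methodology}\label{sec:M}

With $t=x/L$ and $q=\phi/\xi$, the ground-state energy in units of $c\xi^2/L$ is
\begin{equation}
G=\min_q\big(K[q]+\eps{\cal W}[q]\big),\qquad K[q]=\frac12\int_0^1\dot q^2dt,\qquad {\cal W}[q]=\int_0^1W(q(t),dt).
\end{equation}
The Gaussian field $W$ has covariance $\min(t,t')R(q-q')$. Paths belong to the Hilbert space ${\cal H}$ defined by $q(0)=0$ and the norm $\|q\|^2=2K[q]$, and $\|\cdot\|_2$ denotes the $L^2$ norm. Primes are transverse derivatives, and unmarked integrals run over $0\le t\le1$. The positive constants $C$ and $c_0$ may change from line to line.

By stationarity and Gaussian concentration, each transverse derivative of $W$ is almost surely $O(\sqrt{\ln(2+|q|)})$, uniformly in $t$. As in Ref.~\onlinecite{EKMS}, we define ${\cal W}$ for all paths at once by
\begin{equation}\label{path}
{\cal W}[q]=W(q(1),1)-\int W'(q(t),t)\,\dot q\,dt .
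\end{equation}
This functional is smooth, weakly continuous on bounded sets, and $o(\|q\|^2)$ at infinity. Hence the minimum is attained.

Since $R(0)=-R''(0)=1$ and $R$ is an average of cosines, we have $0\le1-R(q)\le q^2/2$, with strict upper inequality for $q\ne0$. The deviation from the parabola therefore obeys
\begin{equation}\label{h}
h(q)\equiv R(q)-1+\frac{q^2}2\ge c_0\min(q^4,q^2),\qquad |h'(q)|\le C\min(|q|^3,|q|).
\end{equation}
The operator $-\partial_t^2$ is always taken with $q(0)=\dot q(1)=0$. Its eigenvalues are $\lambda_m=(2m-1)^2\lambda$ and its modes are $\psi_m=\sqrt2\sin(\sqrt{\lambda_m}\,t)$. We write $\psi=\psi_1$ and note that $\int\psi^4dt=3/2$.

\subsection{Exact representation of the density}

Apply a force $\eta$ to the free end, so that the energy becomes $H^\eta[q]=\frac12\int(\dot q-\eta)^2dt+\eps{\cal W}[q]$. Stationary paths solve
\begin{equation}
d\dot q=\eps\,W'(q,dt),\qquad q(0)=0,\qquad \dot q(1)=\eta .
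\end{equation}
In the variables $q$ and $\dot q-\eps W'(q,t)$ this is an ordinary differential equation. By the growth bound on $W$, its solutions are global, unique in both directions, and smooth in the initial slope $a$. Call them $q_a$, and put $\eta(a)=\dot q_a(1)$.

The field seen from $q_a$ is $W_a(\chi,t)=\int_0^tW(q_a(t')+\chi,dt')$. For fixed $a$ the path is adapted, so this is an It\^o integral with the deterministic bracket $tR(\chi-\chi')$. By L\'evy's theorem, $W_a$ has the same law as $W$.

We now introduce several functionals of a field $W$. With $B_k(t)=\partial_q^kW(0,t)$, let
\begin{gather}
Z=B_0(1),\qquad Q=\frac12\int[B_1(1)-B_1(t)]^2dt,\qquad Y[\chi]={\cal W}[\chi]-Z-\int\chi\,dB_1,\\
D=\dot J(1),\qquad\text{where}\quad d\dot J=\eps J\,dB_2,\quad J(0)=0,\quad\dot J(0)=1 .
\end{gather}
When they are evaluated on $W_a$, the equation of motion reads $\dot q_a=a+\eps B_1$. With $\eta=\eta(a)$ it gives
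\begin{equation}
\frac{d\eta}{da}=D,\qquad H^\eta[q_a]=\eps Z+\eps^2Q,\qquad H^\eta[q_a+\chi]-H^\eta[q_a]=K[\chi]+\eps Y[\chi].
\end{equation}
Thus $q_a$ is a ground state exactly on the event ${\cal A}=\{K+\eps Y\ge0\text{ on }{\cal H}\}$. On this event $D\ge0$ (Appendix~\ref{app:A}).

The shift $q\to q+\eta t$ turns $H^\eta$ into $H^0$ in a sheared field with the same law. It does not change the fields seen from the stationary paths. For any functional $\Psi\ge0$, the mean of $\sum_{a:\eta(a)=\eta}\Psi(W_a)$ is therefore independent of $\eta$. Averaging over $0\le\eta\le1$ and changing variables from $\eta$ to $a$, we obtain
\begin{equation}\label{KR}
\E\sum_{a:\,\eta(a)=0}\Psi(W_a)=\int_{-\infty}^\infty da\;\E\big[|D|\,\Psi\;{\bf 1}\{0\le a+\eps B_1(1)\le1\}\big]=\E\big[|D|\,\Psi\big].
\end{equation}

The same symmetry shows that the ground state is almost surely unique. Indeed, $\min H^\eta-\eta^2/2$ is concave in $\eta$ and hence differentiable almost everywhere. At a point of differentiability all minimizers share $q(1)$ as well as $\dot q(1)$, so they coincide. The probability of uniqueness does not depend on $\eta$, so it equals one. By Eq.~(\ref{KR}), the law of $G$ is then the law of $\eps Z+\eps^2Q$ weighted by $D\,{\bf 1}_{\cal A}$.

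It remains to integrate over the standard Gaussian variable $Z$. Write $W=Z\,tR(q)+W^\perp$, with $W^\perp$ independent of $Z$. The process $\beta(t)=\partial_q^2W^\perp(0,t)$ has covariance $\rho\min(t,t')-tt'$. The process $B_1$ is a standard Brownian motion independent of $Z$ and $\beta$, because odd derivatives of $R$ vanish at zero. For $\eps Z=w$, the functionals $D$ and $K+\eps Y$ become
\begin{equation}\label{Dw}
D_w=\dot J(1),\quad d\dot J=J\,(-w\,dt+\eps\,d\beta),\qquad
\Delta_w[\chi]=K[\chi]-w\int[1-R(\chi)]\,dt+\eps Y^\perp[\chi],
\end{equation}
where $Y^\perp$ is $Y$ evaluated on $W^\perp$. The result, valid at any length, is
\begin{equation}\label{exact}
p(y)=p_0(y)\;\E\Big[e^{yQ-\eps^2Q^2/2}\,D_w\,{\bf 1}\{\Delta_w\ge0\text{ on }{\cal H}\}\Big],\qquad w=y-\eps^2Q .
\end{equation}

\subsection{Variational principle for the right tail}\label{sec:var}

For a probability measure $\nu$ on paths, define
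\begin{equation}
\bar K=\int K\,d\nu,\qquad X=\int{\cal W}\,d\nu,\qquad V_\nu[\chi]=\int\nu(dq)\int R(\chi-q)\,dt,\qquad \Gamma=\int V_\nu\,d\nu .
\end{equation}
If $\bar K$ is finite, $X$ is Gaussian with variance $\Gamma$, and $G\le\bar K+\eps X$. For $y>0$ it follows that $\Prob(G\ge y)\le e^{-I(y)/\eps^2}$, where
\begin{equation}\label{I}
I(y)=\max_\nu\frac{(y-\bar K)_+^2}{2\Gamma}.
\end{equation}
Positive definiteness and $R\ge1-q^2/2$ give $\Gamma\ge\int(1-2t\bar K)_+dt$, so $I$ is finite. It is convex and hence continuous. The maximum is attained, since the measures with $\bar K\le y$ form a weakly compact set of measures on $C[0,1]$, on which $\bar K$ is lower semicontinuous and $\Gamma$ is continuous.

For $\bar K<y$ put $\sigma=(y-\bar K)/\Gamma$. We claim that $\nu$ is optimal if and only if
\begin{equation}\label{opt}
{\cal E}[\chi]\equiv K[\chi]+\sigma V_\nu[\chi]\ge y\qquad\text{for all }\chi\in{\cal H}.
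\end{equation}
Necessity follows by differentiating (\ref{I}) along $(1-\theta)\nu+\theta\delta_\chi$ at $\theta=0$. For sufficiency, integrate (\ref{opt}) against another measure $\nu_1$. The Cauchy-Schwarz inequality gives $y-\bar K_1\le\sigma\sqrt{\Gamma\Gamma_1}$, so $\nu_1$ does no better than $\nu$. Since $\int{\cal E}\,d\nu=y$, an optimal measure is carried by the minimizers of ${\cal E}$. Moreover, $I=\sigma^2\Gamma/2$, and $\sigma$ is the slope of a supporting line of $I$ at $y$.

Take an optimal measure at a level $y_1\ge y$. The Cameron-Martin shift $\eps{\cal W}\to\eps{\cal W}+\sigma V_\nu$ yields
\begin{equation}\label{CM}
\Prob(G\ge y)=e^{-I(y_1)/\eps^2}\;\E\Big[e^{-\sigma X/\eps}\;{\bf 1}\{\min({\cal E}+\eps{\cal W})\ge y\}\Big].
\end{equation}
The minimum tends to $y_1$ almost surely. For $y_1>y$, restricting to $X\le0$ shows that the expectation is at least $1/2-o(1)$. Letting $y_1\downarrow y$, we obtain
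\begin{equation}\label{LDP}
\lim_{\eps\to0}\eps^2\ln\Prob(G\ge y)=-I(y),\qquad y>0 .
\end{equation}

The straight string, $\nu=\delta_0$, has $\sigma=y$ and ${\cal E}-y=K-y\int[1-R(\chi)]\,dt$. This is nonnegative for $y\le\lambda$, because $1-R\le\chi^2/2$. For $y>\lambda$ it is negative on small multiples of $\psi$. Hence $I(y)=y^2/2$ for $y\le\lambda$ and $I(y)>y^2/2$ for $y>\lambda$, whatever the shape of the correlator.

\section{Harmonic regime and threshold}\label{sec:T}

\subsection{Distribution function below the threshold}

Let $\tilde p$ denote the expression (\ref{exact}) without the indicator. By Eq.~(\ref{KR}), it counts all stationary paths, each with the sign of $D$. Its Laplace transform at $s/\eps^2$, for $s>-\lambda$, factorizes into $\E e^{-sQ}$ and $\E[De^{-sZ/\eps}]$.

The variables $\zeta_m=\int\psi_m\,dB_1$ are independent standard Gaussians, and
\begin{equation}\label{Q}
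Q=\sum_m\frac{\zeta_m^2}{2\lambda_m},\qquad \E e^{-sQ}=(\cosh\sqrt s)^{-1/2}.
\end{equation}
The weight $e^{-sZ/\eps}$ gives $B_2$ the drift $s/\eps$, so the weighted mean of $J$ obeys $\ddot J=sJ$. Therefore $\E[De^{-sZ/\eps}]=e^{s^2/2\eps^2}\cosh\sqrt s$, and the product of the two factors is the right side of Eq.~(\ref{harm}). Thus $\tilde p$ is the harmonic-correlator distribution. This identity is an instance of dimensional reduction~\cite{PS,FLRT}, and a closed form of the same kind describes the inviscid KPZ equation when shocks are disregarded~\cite{Masoudi}.

Now let $y\le\lambda-\delta$ with $0<\delta\le\lambda$. Since $w\le y$, Eq.~(\ref{Yb}) gives $\Delta_w\ge(\delta/\lambda-3\eps M)K$, where the random variable $M$ has Gaussian tails. The indicator in Eq.~(\ref{exact}) thus vanishes with probability at most $Ce^{-c_0/\eps^2}$. By Eqs.~(\ref{Q}) and (\ref{Db}), the rest of the integrand is bounded in $L^\theta$ for some $\theta>1$. H\"older's inequality gives
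\begin{equation}
|p(y)-\tilde p(y)|\le C\,p_0(y)\,e^{-c_0/\eps^2}
\end{equation}
for $\eps\le1$ and fixed $y<\lambda$. Finally $D_w\to\cos\sqrt y$ and $\E e^{yQ}=(\cos\sqrt y)^{-1/2}$, so dominated convergence proves Eq.~(\ref{res1}).

\subsection{Distribution function at the threshold}\label{sec:cross}

At $y=\lambda$ the determinant $D_w$ vanishes to leading order, while the integral over $\zeta_1$ becomes large. We therefore set
\begin{equation}
y=\lambda+\eps z,\qquad \zeta_1=\frac{\alpha}{\sqrt\eps},\qquad r=\frac{\alpha^2}{2\lambda},
\end{equation}
and separate this mode,
\begin{equation}
W^\perp(q,t)=-\zeta_1R'(q)\int_0^t\psi\,dt'+W^\circ(q,t),\qquad Q=\frac r\eps+Q^\circ .
\end{equation}
The field $W^\circ$ is independent of $\zeta_1$, and it determines $Q^\circ$ and $\beta$. Equation (\ref{exact}) becomes
\begin{equation}\label{window}
\frac{p(y)}{\sqrt\eps\,p_0(y)}=\int_{-\infty}^\infty\frac{d\alpha}{\sqrt{2\pi}}\;\E\Big[e^{zr+yQ^\circ-(r+\eps Q^\circ)^2/2}\;\frac{D_w}\eps\;{\bf 1}\{\Delta_w\ge0\}\Big],
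\end{equation}
with $\lambda-w=\eps(r-z)+\eps^2Q^\circ$.

We take the limit at fixed $\alpha$ and $W^\circ$. The rescaled stiffness of the soft mode is
\begin{equation}
\mu=r-z+\int\psi^2d\beta .
\end{equation}
It is Gaussian with mean $r-z$ and variance $v=3\rho/2-1$, and it is independent of $Q^\circ$. Equation (\ref{D1}) gives $D_w/\eps\to\mu/\pi$. Along the soft mode,
\begin{equation}\label{quartic}
\eps^{-2}\Delta_w[\sqrt\eps\,a\psi]\;\longrightarrow\;a^2\Big(\frac\mu2-\frac{\rho\alpha}4\,a+\frac{\lambda\rho}{16}\,a^2\Big).
\end{equation}
The minimum of the bracket over $a$ is $(\mu-\rho r)/2$. Local stability requires only $\mu>0$, but the absence of a deeper second well requires $\mu\ge\rho r$. In Appendix~\ref{app:B} we show that no other path can change this condition: the indicator tends to ${\bf 1}\{\mu>\rho r\}$ whenever $\mu\ne\rho r$.

By Eq.~(\ref{Db2}), for small $\eps$ the integrand of (\ref{window}) is bounded by
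\[
C(1+r+Q^\circ)\exp\Big[zr-\frac{r^2}2+2\lambda Q^\circ+2\sqrt{r+Q^\circ}+4\sup|\beta|\Big].
\]
This is integrable because $\lambda_2=9\lambda$, so dominated convergence applies. The higher modes contribute
\[
\E e^{\lambda Q^\circ}=\lim_{y\to\lambda}\Big(\frac{1-y/\lambda}{\cos\sqrt y}\Big)^{1/2}=\frac2{\sqrt\pi}.
\]
The two signs of $\alpha$ together give $d\alpha=\pi\,dr/\sqrt{2r}$. We arrive at Eq.~(\ref{res2}) with
\begin{equation}\label{Phi}
\Phi(z)=\frac1\pi\int_0^\infty\frac{dr}{\sqrt r}\;e^{zr-r^2/2}\int_{\rho r}^\infty\frac{\mu\,d\mu}{\sqrt{2\pi v}}\;e^{-(\mu-r+z)^2/2v},\qquad v=\frac{3\rho}2-1 .
\end{equation}

This function is positive and depends on the correlator only through $\rho=U''''(0)U_0/u^2$. Laplace's method gives
\begin{equation}\label{Phias}
\Phi(z\to-\infty)\simeq\sqrt{\frac{|z|}\pi},\qquad
\Phi(z\to+\infty)\simeq\frac1\pi\sqrt{\frac\rho{2z}}\;e^{-z^2/(4\rho-2)} .
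\end{equation}
The first form joins Eq.~(\ref{res1}). The second comes from the boundary point $\mu=\rho r$, $r=z/(2\rho-1)$, where the two wells are degenerate.

The same calculation for $\tilde p$ lets $\mu$ run over the whole real line. After a partial integration it gives
\[
-\frac1{2\pi}\int_0^\infty dr\;r^{-3/2}\big(e^{zr-r^2/2}-1\big)
\]
in place of $\Phi$, and this is negative for large $z$. The negative tail of Ref.~\onlinecite{DGGB} thus begins inside the window, and it is produced by unstable stationary paths.

\section{Beyond the threshold}\label{sec:B}

\subsection{Prefactor for competing ground states}

Suppose that the optimal measure is $\nu=\sum_{i=1}^nm_i\delta_{q_i}$ with all $m_i>0$. We call it nondegenerate if three conditions hold: the $q_i$ are the only minimizers of ${\cal E}$; the matrix $\Gamma_{ij}=\int R(q_i-q_j)\,dt$ is invertible; and the Hessians
\begin{equation}
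{\cal L}_i=-\partial_t^2+\sigma\sum_jm_jR''(q_i-q_j)
\end{equation}
are positive definite. We assume this here and verify it for $n=2$ in the next subsection.

Use Eq.~(\ref{CM}) with $y_1=y$, and condition on the Gaussian variables $X_i={\cal W}[q_i]=\eps x_i$. The indicator forces $x_i\ge0$. By Gaussian regression, the shifted energy is
\[
{\cal E}+\eps{\cal W}^\circ+\eps^2\sum_ix_i{\cal W}_i .
\]
Here ${\cal W}^\circ$ is independent of the $X_i$ and vanishes at each $q_i$. The ${\cal W}_i$ are smooth bounded deterministic functionals with ${\cal W}_i[q_j]=\delta_{ij}$.

As $\eps\to0$, the minimizers of this energy stay bounded in ${\cal H}$, and their weak limit points minimize ${\cal E}$. The convergence is strong, since $K$ converges along with the total energy. A Taylor expansion at the $q_i$ then gives the minimum as
\begin{equation}
y+\eps^2\min_i\Big[x_i-\frac12\langle f_i,{\cal L}_i^{-1}f_i\rangle\Big]+o(\eps^2),
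\end{equation}
where $f_i$ is the derivative of ${\cal W}^\circ$ at $q_i$. The factor $e^{-\sigma\sum m_ix_i}$ is integrable over $x_i\ge0$, and the joint density of the $X_i$ is bounded and continuous. Dominated convergence yields
\begin{equation}
\Prob(G\ge y)\simeq e^{-I/\eps^2}\prod_i\frac\eps{\sigma m_i}\;\;\E\Big[\prod_i\delta(X_i)\,e^{-\sigma m_i\langle f_i,{\cal L}_i^{-1}f_i\rangle/2}\Big].
\end{equation}

Under the $\delta$ functions we may take $f_i$ to be the unconditioned force along $q_i$. These forces are white in $t$, with covariance matrix $-R''(q_i-q_j)$. The covariance of $f_i(t)$ with $X_j$ is $R'(q_i-q_j)$. Define
\begin{equation}
{\cal M}_{ij}=\delta_{ij}{\cal L}_i-\sigma\sqrt{m_im_j}\,R''(q_i-q_j),\qquad
(g_j)_i=\sqrt{m_i}\,R'(q_i-q_j),\qquad
\Sigma_{jk}=\Gamma_{jk}-\sigma\langle g_j,{\cal M}^{-1}g_k\rangle .
\end{equation}
The Gaussian weight has mean $(\prod_i\det{\cal L}_i/\det{\cal M})^{1/2}$, and it changes the covariance of the $X_i$ to $\Sigma$. This matrix is positive definite because the weight is strictly positive. Hence
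\begin{equation}\label{npath}
\Prob(G\ge y)\simeq\Big(\frac{\prod_i\det{\cal L}_i}{\det{\cal M}\,\det\Sigma}\Big)^{1/2}\prod_{i=1}^n\frac\eps{\sqrt{2\pi}\,\sigma m_i}\;\;e^{-I(y)/\eps^2}.
\end{equation}
Operator determinants are normalized by $\det(-\partial_t^2)=1$. By the Gelfand-Yaglom formula~\cite{GY}, that of a scalar operator equals $\dot J(1)$ for the null solution with $J(0)=0$ and $\dot J(0)=1$. For $n=1$ and $0<y<\lambda$, Eq.~(\ref{npath}) agrees with Eq.~(\ref{res1}).

\subsection{Two-path solution}

We look for an optimal measure $\nu=(\delta_q+\delta_{-q})/2$. Stationarity of ${\cal E}$ at $q$ requires $\ddot q=\frac\sigma2R'(2q)$. With $b=q(1)$, the first integral is $\dot q^2=\frac\sigma2[R(2q)-R(2b)]$, and $\Gamma=\frac12[1+\int R(2q)\,dt]$. The relations $y=K+\sigma\Gamma$ and $I=\sigma^2\Gamma/2$ then give the parametric solution
\begin{equation}\label{param}
\begin{gathered}
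\sqrt{\frac\sigma2}=\int_0^b\frac{dq}{\sqrt{R(2q)-R(2b)}},\qquad
K=\sqrt{\frac\sigma8}\int_0^b\sqrt{R(2q)-R(2b)}\;dq,\\
\Gamma=\frac{1+R(2b)}2+\frac{2K}\sigma,\qquad y=K+\sigma\Gamma,\qquad I=\frac{\sigma^2\Gamma}2 .
\end{gathered}
\end{equation}

The global condition (\ref{opt}) still has to be checked. We reduce it to a property of the function of one variable
\begin{equation}
\Theta_q(\chi)=R(\chi-q)+R(\chi+q)-\frac{R'(2q)}{2q}\,\chi^2 ,
\end{equation}
which is stationary at $\chi=\pm q$. Let $b_*$ be the supremum of all $b$ such that, for every $0<q<b$, one has $R'(2q)<0$ and $\Theta_q$ takes its global minimum at $\pm q$.

This number is positive for every correlator. As a function of $\chi^2$, $\Theta_q$ has second derivative $\rho/6$ at $q=\chi=0$. It is therefore strictly convex in $\chi^2$ for small $q$ and $|\chi|\le\chi_0$, with some $\chi_0>0$. For $|\chi|\ge\chi_0$ we have
\[
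\Theta_q(\chi)-\Theta_q(q)=2h(\chi)+O(q^2)(1+\chi^2),
\]
which is positive for small $q$ by Eq.~(\ref{h}). For small $q$ the points $\pm q$ are thus the only minima, and $\Theta_q''(q)>0$.

Let $0<b<b_*$ and $\omega(t)=-\sigma R'(2q)/2q$. Then
\begin{equation}
{\cal E}[\chi]=\frac12\int(\dot\chi^2-\omega\chi^2)\,dt+\frac\sigma2\int\Theta_{q(t)}(\chi(t))\,dt .
\end{equation}
The function $q(t)$ is positive for $t>0$ and solves $-\ddot q=\omega q$. It is therefore the ground state of $-\partial_t^2-\omega$, with eigenvalue zero. The first term is nonnegative and vanishes only on multiples of $q$. The second term is minimal at $\chi=\pm q$, and its behavior at small $t$ excludes all other multiples. This proves (\ref{opt}) and shows that $\pm q$ are the only minimizers. Their common Hessian
\begin{equation}
{\cal L}=-\partial_t^2+\frac\sigma2\,[R''(2q)-1]=(-\partial_t^2-\omega)+\frac\sigma2\,\Theta_q''(q)
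\end{equation}
is positive definite for the same reasons. The eigenvalues $2\Gamma$ and $2(1-\Gamma)$ of $\Gamma_{ij}$ are positive, so the measure is nondegenerate.

To evaluate Eq.~(\ref{npath}), pass to the sum and difference of the two components. The operator ${\cal M}$ splits into $-\partial_t^2$ and ${\cal L}_e=-\partial_t^2+\sigma R''(2q)\ge{\cal L}$. The eigenvalues of $\Sigma$ are $2\Sigma_e$ and $2\Sigma_o$, with
\begin{equation}
\Sigma_e=\Gamma-\frac\sigma4\langle R'(2q),{\cal L}_e^{-1}R'(2q)\rangle,\qquad \Sigma_o=1-\Gamma-\frac{2K}\sigma .
\end{equation}
In the second expression we used $R'(2q)=2\ddot q/\sigma$.

The derivative $d\sigma/db$ cannot vanish, since $\partial_bq$ would then be a null vector of ${\cal L}_e$. Differentiating the equation of motion gives $\partial_\sigma q=-\frac12{\cal L}_e^{-1}R'(2q)$ and $dK/d\sigma=-\frac\sigma2\,d\Gamma/d\sigma$. It follows that $dy/d\sigma=\Sigma_e>0$. For small $b$, Eq.~(\ref{param}) gives
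\begin{equation}\label{smallb}
\sigma=\lambda\Big(1+\frac\rho2\,b^2\Big)+O(b^4),\qquad y=\lambda\Big(1+\frac{2\rho-1}4\,b^2\Big)+O(b^4).
\end{equation}
So $y$ increases from $\lambda$ to a limit $y_*$ as $b$ runs from $0$ to $b_*$. On this interval Eq.~(\ref{res3}) holds, with
\begin{equation}\label{A}
A(y)=\frac{\det{\cal L}}{\pi\sigma^2\sqrt{\Sigma_e\Sigma_o\det{\cal L}_e}} .
\end{equation}

Since $I'(y)=\sigma$, Eq.~(\ref{smallb}) yields
\begin{equation}\label{jump}
I(y)=\frac{y^2}2+\frac{(y-\lambda)^2}{2(2\rho-1)}+O\big((y-\lambda)^3\big),\qquad y>\lambda .
\end{equation}
The transition is of second order: $I''$ jumps from $1$ to $2\rho/(2\rho-1)$.

This result can be checked against the independent calculation of Sec.~\ref{sec:cross}. For $b\to0$ one finds
\[
\det{\cal L}\simeq\frac{\pi\rho b^2}{16},\qquad \det{\cal L}_e\simeq\frac{\pi\rho b^2}4,\qquad \Sigma_e\simeq1-\frac1{2\rho},\qquad \Sigma_o\simeq\frac{\rho b^4}8 .
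\]
The density prefactor corresponding to (\ref{res3}) is then $\sigma A\simeq[\rho/(4\pi^3(y-\lambda))]^{1/2}$. Both this prefactor and the exponent (\ref{jump}) coincide with the large-$z$ form of Eqs.~(\ref{res2}) and (\ref{Phias}).

\subsection{Cosine and Gaussian correlators}

For $R=\cos q$, which describes pinning by a random phase,
\[
\Theta_q'(\chi)=2\chi\cos q\,\Big(\frac{\sin q}q-\frac{\sin\chi}\chi\Big).
\]
If $0<q<\pi/2$, this is negative for $0<\chi<q$ and positive for $\chi>q$. Hence $b_*=\pi/2$. In terms of the complete elliptic integrals ${\bf K}$ and ${\bf E}$ of modulus $\kappa=\sin b$, Eq.~(\ref{param}) becomes
\begin{equation}\label{cos}
\sigma={\bf K}^2,\qquad y=\frac{\bf K}2\big[3{\bf E}-(1-\kappa^2){\bf K}\big],\qquad I=\frac{{\bf K}^3{\bf E}}2 .
\end{equation}
As $\kappa\to1$ we have $y\to\infty$ and $I\simeq4y^3/27$. Equations (\ref{res1})--(\ref{res3}) therefore describe the entire right tail of this model, prefactors included.

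For $R=e^{-q^2/2}$ we have $\rho=3$, and $I''$ jumps to $6/5$. With $s=\chi^2$, the part of $\Theta_q$ that is nonlinear in $s$ is proportional to $e^{-s/2}k(s)$, where $k(s)=\cosh(q\sqrt s)$. Since $k'\le q^2k/2$ and $k''\ge0$, it is convex for $q^2\le1/2$. Hence $b_*\ge1/\sqrt2$.

In the Gaussian case two paths cannot suffice for all $y$. More generally, let $R$ be nonnegative, integrable, and bounded and analytic in a strip around the real axis. Minimizers of ${\cal E}$ solve
\[
\ddot\chi=\sigma\int\nu(dq)\,R'(\chi-q(t)),\qquad \chi(0)=\dot\chi(1)=0 .
\]
The final slope is an analytic function of the initial slope and differs from it by a bounded amount. It has finitely many zeros, so every optimal measure has a finite number $n$ of atoms. Then $\Gamma\ge\sum m_i^2\ge1/n$, which gives $I\le ny^2/2$.

For a lower bound, use the trial paths $q=at^{2/3}$ with $a$ uniform on $[-\sqrt y,\sqrt y]$. They have $\bar K=2y/9$ and $\Gamma\le3R_1/(2\sqrt y)$, where $R_1=\int_{-\infty}^\infty R\,dq$. Thus $I\ge y^{5/2}/5R_1$, in agreement with the exponent of Ref.~\onlinecite{KK}, and
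\begin{equation}
n\ge\frac{2\sqrt y}{5R_1}.
\end{equation}
The splitting at $y=\lambda$ is therefore the first of infinitely many changes in the number of competing states.

\subsection{Finite temperature}

At $T>0$ we measure $F$ relative to the free string, as in Ref.~\onlinecite{DGGB}. Then
\begin{equation}
G=-\tau\ln{\cal Z},\qquad {\cal Z}=\big\langle e^{-\eps{\cal W}[\sqrt\tau B]/\tau}\big\rangle_B,\qquad \tau=\frac{TL}{c\xi^2},
\end{equation}
where $B$ is an independent Brownian motion and ${\cal W}$ is an It\^o integral. At fixed $T$ we have $\tau\propto\eps^{2/3}$, so both $\tau$ and $\eps^2/\tau$ tend to zero.

Shifting the thermal path by $q$ and applying Jensen's inequality gives $G\le K[q]+\eps\langle{\cal W}[q+\sqrt\tau B]\rangle_B$. After integration over $\nu$, the random term is Gaussian. Its variance is at most $\eps^2\Gamma$, because the thermal average multiplies the spectrum of $R$ by $e^{-k^2\tau t}$. The bound $\Prob(G\ge y)\le e^{-I(y)/\eps^2}$ thus persists.

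For the lower bound, make the shift used in Eq.~(\ref{CM}) with $y_1>y$. By the theorems of Schilder and Varadhan, the shifted partition function has mean
\[
e^{\eps^2/2\tau^2}\big\langle e^{-\sigma V_\nu[\sqrt\tau B]/\tau}\big\rangle_B=e^{-[y_1+o(1)]/\tau}.
\]
Markov's inequality shows that the shifted free energy exceeds $y$ with probability tending to one. The rest of the argument is unchanged. Equation (\ref{LDP}), and with it the transition (\ref{jump}), therefore holds at every fixed temperature.

\section{Summary and Conclusions}\label{sec:S}

We have determined the right tail of the free-energy distribution for a short polymer in a smooth finite-range potential. The harmonic-correlator approximation is exponentially accurate below
\[
F_*=\frac{\pi^2}4\,\frac{c\xi^2}L ,
\]
and it fails within a window of width $\sqrt{U_0L}$ around this energy. The threshold does not depend on the shape of the correlator, because a correlator with nonnegative spectrum never falls below its parabola. The shape first enters through the number $\rho$, which fixes both the crossover function (\ref{Phi}) and the jump in Eq.~(\ref{jump}). Beyond the threshold the tail is governed by two mirror-image ground states and is given by Eqs.~(\ref{param}) and (\ref{A}).

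The prefactors have been derived at $T=0$; at positive temperature we have obtained only the exponent. For $y>y_*$ the exponent is given by the variational formula (\ref{I}), and the prefactor (\ref{npath}) requires nondegeneracy, which we have not verified for $n\ge3$. Locating the later splittings and describing the thermal rounding of the first one remain open problems.

\appendix

\section{Estimates for $Y$ and $D$}\label{app:A}

Let
\[
M=\sup_{q\ne0,\;t}\frac{|\partial_qW^\perp(q,t)-\partial_qW^\perp(0,t)|}{|q|}.
\]
This is an almost surely finite supremum of a centered Gaussian field. By Fernique's theorem, $\Prob(M>m)\le Ce^{-c_0m^2}$. Applying Eq.~(\ref{path}) to $W^\perp$ with its constant and linear parts removed, we find
\begin{equation}\label{Yb}
|Y^\perp[\chi]|\le M\Big(\frac{\chi(1)^2}2+\int|\chi\dot\chi|\,dt\Big)\le2M\|\chi\|_2\|\chi\|\le3MK[\chi].
\end{equation}
The same bound holds for $W^\circ$, with its own constant $M$.

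In terms of $P=\dot J-\eps\beta J$, the equation for $J$ in (\ref{Dw}) reads
\[
\dot J=P+\eps\beta J,\qquad \dot P=-(w+\eps^2\beta^2)J-\eps\beta P .
\]
Put $\ell=1+|w|^{1/2}+|\eps|\sup|\beta|$. The quantity $\ell|J|+|P|$ starts at one and grows at a relative rate of at most $2\ell$. Hence
\begin{equation}\label{Db}
|D_w|\le e^{2\ell},
\end{equation}
also for complex $w$ and $\eps$. The function $D_w$ is entire in both variables and vanishes at $w=\lambda$, $\eps=0$. For $\eps\le1$, Cauchy's estimates give
\begin{equation}\label{Db2}
|D_w|\le C\,(|w-\lambda|+\eps)\;e^{2|w|^{1/2}+4\sup|\beta|}.
\end{equation}
Variation of constants around $J=(2/\pi)\sin(\pi t/2)$ gives, at fixed $\beta$,
\begin{equation}\label{D1}
D_w=\frac1\pi\Big(\lambda-w+\eps\int\psi^2d\beta\Big)+O(|w-\lambda|^2+\eps^2).
\end{equation}

On the event ${\cal A}$, the form $\int\dot\chi^2dt+\eps\int\chi^2dB_2$ is nonnegative. If $\eps$ is replaced by $\theta\eps$ with $0\le\theta<1$, it is strictly positive, so the corresponding $\dot J(1)$ cannot vanish. Since $\dot J(1)=1$ at $\theta=0$, continuity gives $D\ge0$.

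\section{Reduction to the soft mode}\label{app:B}

Fix $z$, $\alpha$, and $W^\circ$; constants may depend on them. With $Y^\circ$ denoting $Y$ evaluated on $W^\circ$, we have the exact decomposition
\begin{equation}\label{dec}
\begin{gathered}
\Delta_w=\Delta_*+(\lambda-w)\int[1-R(\chi)]\,dt-\sqrt\eps\,\alpha\int\psi\,h'(\chi)\,dt+\eps Y^\circ,\\
\Delta_*=K-\frac\lambda2\|\chi\|_2^2+\lambda\int h(\chi)\,dt .
\end{gathered}
\end{equation}
Write $\chi=\chi_1\psi+\chi_\perp$, with $\chi_\perp$ orthogonal to $\psi$. The quadratic part of $\Delta_*$ is at least $\frac49\|\chi_\perp\|^2$. If $\|\chi_\perp\|\le|\chi_1|/2$, then $|\chi|\ge|\chi_1|/2$ on $[1/2,1]$, and Eq.~(\ref{h}) gives $\int h\,dt\ge c_0\min(\chi_1^4,\chi_1^2)$. Otherwise $\|\chi\|\le C\|\chi_\perp\|$. In both cases
\begin{equation}
\Delta_*[\chi]\ge c_0\min(\|\chi\|^4,\|\chi\|^2).
\end{equation}
By Eqs.~(\ref{h}) and (\ref{Yb}), the other terms in (\ref{dec}) are bounded in absolute value by
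\[
C\eps\|\chi\|^2+C\sqrt\eps\,\min(\|\chi\|^3,\|\chi\|).
\]
For small $\eps$, any path with $\Delta_w<0$ must therefore satisfy $\|\chi\|\le C\sqrt\eps$. It then also satisfies $\|\chi_\perp\|^2\le C\eps\|\chi\|^2$.

Write such a path as $\chi=\sqrt\eps\,a\,e$, with $\|e\|_2=1$ and $\int e\psi\,dt\ge0$. The two bounds show that $a$ is bounded and that $e\to\psi$ in ${\cal H}$. We use the expansions
\[
h(q)=\frac{\rho q^4}{24}+O(q^6),\qquad h'(q)=\frac{\rho q^3}6+O(q^5),\qquad Y^\circ[\chi]=\frac12\int\chi^2d\beta+O(\|\chi\|^3).
\]
Dropping the nonnegative quadratic part of $\Delta_*$, we obtain
\begin{equation}
\frac{\Delta_w[\chi]}{\eps^2a^2}\ge\frac\mu2-\frac{\rho\alpha}4\,a+\frac{\lambda\rho}{16}\,a^2+o(1)\ge\frac{\mu-\rho r}2+o(1).
\end{equation}
If $\mu>\rho r$, this contradicts $\Delta_w<0$ for small $\eps$, so the indicator equals one. For $e=\psi$ the first inequality is an equality, which is Eq.~(\ref{quartic}). If $\mu<\rho r$, a nonzero $a$ close to $2\alpha/\lambda$ makes $\Delta_w$ negative, so the indicator equals zero. The remaining case $\mu=\rho r$ has probability zero.

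\end{document}
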